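\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the multipeakon formulas for the generalized
nonisospectral Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Chen and Hu (Adv. Math. 263 (2014) 154--177) expressed multipeakon
solutions of a nonisospectral extension of the Camassa-Holm equation by Hankel
determinants. We prove their theorem by differentiating two bilinear relations
for one family of orthogonal polynomials. No Jacobi identity, derivative formula
for determinants, continued fraction or Lax pair is needed. The same proof
allows both coefficients of the equation to depend on time.
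\end{abstract}
\begin{quote}
\noindent{\bfseries Keywords:}
Nonisospectral Camassa-Holm equation; Peakons; Orthogonal polynomials
\end{quote}

\section{Introduction}
Among the solutions of the Camassa-Holm equation \cite{CH}
\begin{equation}\label{CH}
 m_t+(um)_x+mu_x=0,\qquad 2m=4u-u_{xx},
\end{equation}
are the finite trains of peaked waves
\begin{equation}\label{peakon}
 u(x,t)=\frac12\sum_{j=1}^N m_j(t)e^{-2|x-x_j(t)|},
\end{equation}
known as $N$-peakon solutions. Their positions and amplitudes were found in
closed form by Beals, Sattinger and Szmigielski \cite{BSS}, through the inverse
problem for a discrete string and Stieltjes' continued fractions. Mohajer and
Szmigielski \cite{MS} later solved the inverse problem directly on the real
axis. Other approaches pass through the Toda lattice \cite{BSS2,RB} or through a
limit of smooth solitons \cite{Mat}. A survey is given in \cite{LS}.

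By changing the evolution of the moments in the formulas of \cite{BSS}, Chang,
Chen and Hu \cite{CCH} arrived at the generalized nonisospectral Camassa-Holm
(GNCH) equation
\begin{equation}\label{GNCH}
 m_t+\Big[\Big((r+s)u-r\int_x^\infty u\,dy\Big)m\Big]_x+[(r+s)u_x+ru]\,m=0,
 \qquad 2m=4u-u_{xx},
\end{equation}
which is \eqref{CH} for $r=0$, $s=1$. Their main theorem gives explicit
$N$-peakon solutions of \eqref{GNCH}. It is proved by a long verification with
determinant identities, and we know of no other proof for $r\ne0$.

The proof given here rests on polynomials $P_1,\dots,P_N$ and a linear
functional $\cL$ such that
\[
 \cL(P_iP_j)=\tfrac12e^{2x_{\min(i,j)}},\qquad
 \cL(zP_iP_j)=\delta_{ij}\,e^{2x_j}/m_j .
\]
The time derivative of the first relation gives the equation for $x_j$, and that
of the second gives the equation for $m_j$.

The ingredients have precedents. The $P_j$ are classical kernel polynomials
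\cite[Chapter I]{Chi}. They are the polynomials $Q_{2k}$ of \cite{MS}, the work
closest to ours in method, where the formula for $e^{2x_j}$ also appears (in the
proof of Corollary 14). There they arise from a continued fraction at a fixed
time. The two relations above are a form of the known fact that the peakon Lax
matrix is the inverse of a Jacobi matrix \cite{RB}; see \cite{PT,WIT} for recent
uses in the isospectral case. Differentiating orthogonality relations is a
standard way to derive the Toda lattice \cite[Section 2.8]{Ism}, and flows of
Jacobi matrices with moving spectrum were studied in \cite{BS}. Our contribution
is to carry out the differentiation with the normalization $P_j(0)=1$, in which
it produces the peakon equations of \eqref{GNCH} directly. None of the cited
results is assumed below.

Section 2 recalls the theorem of \cite{CCH}. Section 3 contains the facts about
the $P_j$ that do not involve time, and Section 4 contains the proof. Special
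cases are written out in Section 5, and Section 6 compares the proof with the
earlier ones.

\section{Review of the work by Chang et al.}
Let $u$ be given by \eqref{peakon} with $x_1<\dots<x_N$, so that
$m=\sum_jm_j\delta(x-x_j)$. As in \cite{BSS,CCH}, the product $u_xm$ is defined
by assigning to $u_x$ at $x_j$ the mean $\langle u_x(x_j)\rangle$ of its
one-sided limits. Comparing the coefficients of $\delta'(x-x_j)$ and
$\delta(x-x_j)$, we see that \eqref{GNCH} is equivalent to
\[
 \dot x_j=(r+s)u(x_j)-r\int_{x_j}^\infty u\,dy,\qquad
 \dot m_j=-\big[(r+s)\langle u_x(x_j)\rangle+ru(x_j)\big]m_j .
\]
Put $E_{ij}=E_{ji}=e^{2(x_j-x_i)}$ for $i\ge j$, and
\[
 U_j=\frac12\sum_{i=1}^Nm_iE_{ij},\qquad
 R_j=\frac{m_j}2+\sum_{i>j}m_iE_{ij},\qquad
 S_j=\frac12\sum_{i>j}m_i(E_{ij}-1).
\]
The $i$th peakon contributes $\operatorname{sgn}(i-j)m_iE_{ij}$ to
$\langle u_x(x_j)\rangle$. To the integral it contributes $\frac14m_iE_{ij}$ if
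$i\le j$, and $\frac14m_i(2-E_{ij})$ if $i>j$. Hence
\[
 u(x_j)=U_j,\qquad \langle u_x(x_j)\rangle=2(R_j-U_j),\qquad
 \int_{x_j}^\infty u\,dy=\tfrac12U_j-S_j,
\]
and the peakon equations become
\begin{equation}\label{ODE}
 \dot x_j=\Big(\frac r2+s\Big)U_j+rS_j,\qquad
 \dot m_j=\big[(r+2s)U_j-2(r+s)R_j\big]m_j .
\end{equation}

For a sequence $A_0,A_1,\dots$, write
$\Delta_k^l=\det(A_{i+j+l})_{i,j=0}^{k-1}$, with $\Delta_0^l=1$. The following
is Theorem 4.1 of \cite{CCH}.

\begin{theorem}[Chang, Chen and Hu]\label{th:CCH}
Let $r,s\in\mathbb C$ with $r+2s\neq0$, let $\lambda_1,\dots,\lambda_N$ be
nonzero real constants, and let $\dot a_n=-1/(\lambda_ne^{ra_n})$ for
$1\le n\le N$. With $\lambda_0=0$, $a_0=(r+2s)^{-1}\log\frac12$ and $0^0=1$, set
\begin{equation}\label{oldmoments}
 A_k=\sum_{n=0}^N(-\lambda_n)^ke^{[r(k+1)+2s]a_n}.
\end{equation}
Then an $N$-peakon solution \eqref{peakon} of \eqref{GNCH} is given by
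\begin{equation}\label{formulas}
\begin{aligned}
 x_j&=\frac12\log\frac{1+y_j}{1-y_j},&\qquad m_j&=g_j(1-y_j^2),\\
 y_j&=1-\frac{\Delta_{N-j}^2}{\Delta_{N-j+1}^0},&
 g_j&=\frac{(\Delta_{N-j+1}^0)^2}{\Delta_{N-j+1}^1\Delta_{N-j}^1}.
\end{aligned}
\end{equation}
\end{theorem}

\textbf{Remark:} The theorem concerns time intervals on which \eqref{formulas}
is defined, that is, on which no denominator vanishes and $y_j\ne\pm1$.
Explicitly,
\begin{equation}\label{ND}
 \Delta_{k+1}^0,\quad \Delta_{k+1}^1,\quad \Delta_k^2,\quad
 \Delta_{k+1}^0-\tfrac12\Delta_k^2\quad\text{are nonzero for }0\le k\le N-1 .
\end{equation}
In particular $m_j\neq0$. For complex parameters the $x_j$ need not be real. The
assertion, here as in the proof in \cite{CCH}, is then that \eqref{formulas}
solves \eqref{ODE}. We prove this for all complex data. For real data we also
check that the $x_j$ are real and increasing, so that \eqref{ODE} is indeed
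equivalent to \eqref{GNCH}.

\section{Polynomial identities}
In this section time is fixed. Given complex weights $b_1,\dots,b_N$ and nonzero
complex nodes $\mu_1,\dots,\mu_N$, define
\begin{equation}\label{moments}
 \cL(f)=\sum_{n=1}^Nb_nf(\mu_n),\qquad A_k=\cL(z^k)+\tfrac12\delta_{k0}.
\end{equation}
Assume \eqref{ND}, and define $x_j,m_j$ by \eqref{formulas}. For $1\le j\le N$
and $k=N-j$, let
\[
 P_j(z)=\frac1{\Delta_k^2}
 \begin{vmatrix}
  1&z&\cdots&z^k\\
  A_1&A_2&\cdots&A_{k+1}\\
  \vdots&\vdots&&\vdots\\
  A_k&A_{k+1}&\cdots&A_{2k}
 \end{vmatrix}.
\]
Then $P_j(0)=1$, and the coefficient of $z^k$ is
$(-1)^k\Delta_k^1/\Delta_k^2\ne0$. Thus $\deg P_j=N-j$, and $P_1,\dots,P_N$ form
a basis of the polynomials of degree less than $N$.

\subsection{Linear and bilinear relations}
\begin{lemma}\label{lem:orth}
For every polynomial $q$ of degree at most $N-j$,
\begin{equation}\label{reproduce}
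 \cL(qP_j)=\tfrac12e^{2x_j}q(0).
\end{equation}
Moreover, for $1\le i,j\le N$,
\begin{equation}\label{gram}
 \cL(P_iP_j)=\tfrac12e^{2x_{\min(i,j)}},\qquad
 \cL(zP_iP_j)=\delta_{ij}\,\frac{e^{2x_j}}{m_j}.
\end{equation}
\end{lemma}
\begin{proof}
To compute $\cL(z^lP_j)$, replace the first row of the determinant by
$\cL(z^l),\dots,\cL(z^{l+k})$. For $1\le l\le k$ two rows coincide, and the
result is zero. For $l=0$ and $l=k+1$ we get
\[
 \cL(P_j)=\frac{\Delta_{k+1}^0}{\Delta_k^2}-\frac12
 =\frac1{1-y_j}-\frac12=\frac12e^{2x_j},\qquad
 \cL(z^{k+1}P_j)=(-1)^k\frac{\Delta_{k+1}^1}{\Delta_k^2}.
\]
This proves \eqref{reproduce}. Taking $q=P_i$ with $i\ge j$, and $q=zP_i$ with
$i>j$, gives all of \eqref{gram} except the value of $\cL(zP_j\cdot P_j)$. To
this value only the leading term of $zP_j$ contributes, so
\[
 \cL(zP_j^2)=\frac{\Delta_k^1\Delta_{k+1}^1}{(\Delta_k^2)^2}
 =\frac1{g_j(1-y_j)^2}=\frac{e^{2x_j}}{m_j}.\qedhere
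\]
\end{proof}

\subsection{Consequences of the relations}
By the second relation in \eqref{gram}, each polynomial $q$ of degree less than
$N$ has the orthogonal expansion
\begin{equation}\label{expand}
 q=\sum_{i=1}^Nm_ie^{-2x_i}\,\cL(zqP_i)\,P_i .
\end{equation}
This identifies the sums $S_j$ and $U_j$ of Section 2.

\begin{corollary}\label{cor:SU}
We have $P_j'(0)=S_j$ and $\cL(P_j^2/z)=\frac12e^{2x_j}U_j$.
\end{corollary}
\begin{proof}
Take $q=(P_j-1)/z$ in \eqref{expand} and set $z=0$. By Lemma \ref{lem:orth},
\[
 P_j'(0)=\sum_{i=1}^Nm_ie^{-2x_i}\big[\cL(P_iP_j)-\cL(P_i)\big]
 =\frac12\sum_{i>j}m_i(E_{ij}-1).
\]
Next let $q$ be a polynomial of degree less than $N$ that agrees with $P_j/z$ at
the nodes. Multiplying \eqref{expand} by $P_j$ and applying $\cL$, we find
\[
 \cL(P_j^2/z)=\sum_{i=1}^Nm_ie^{-2x_i}\cL(P_iP_j)^2
 =\frac14e^{2x_j}\sum_{i=1}^Nm_iE_{ij}.\qedhere
\]
\end{proof}

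The next corollary is used only to pass from \eqref{ODE} back to \eqref{GNCH}.

\begin{corollary}\label{cor:order}
If all $\mu_n$ are real and all $b_n$ are positive, then
$0<e^{2x_1}<\dots<e^{2x_N}$.
\end{corollary}
\begin{proof}
The $P_j$ are now real. By \eqref{expand}, a nonzero real polynomial $q$ of
degree less than $N$ cannot vanish at every node, so $\cL(q^2)>0$. By
\eqref{gram},
\[
 e^{2x_1}=2\cL(P_1^2)>0,\qquad
 e^{2x_{j+1}}-e^{2x_j}=2\cL\big((P_{j+1}-P_j)^2\big)>0.\qedhere
\]
\end{proof}

\section{Multipeakons of the GNCH equation \eqref{GNCH}}
We prove Theorem \ref{th:CCH} in a slightly more general form.

\begin{theorem}\label{th:main}
Let $r,s$ be complex constants, or continuous complex functions of $t$. Suppose
that on some time interval the nodes $\mu_n\neq0$ and the weights $b_n$ satisfy
\begin{equation}\label{flow}
 \dot\mu_n=r,\qquad \dot b_n=\frac{r+2s}{\mu_n}\,b_n,\qquad 1\le n\le N,
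\end{equation}
and the moments \eqref{moments} satisfy \eqref{ND}. Then the functions $x_j,m_j$
in \eqref{formulas}, with continuous branches of the logarithms, solve
\eqref{ODE}.

Consequently \eqref{peakon} solves \eqref{GNCH} whenever the $x_j$ are real and
increasing in $j$. This is always so, with the real logarithm, if the $\mu_n$
are real and the $b_n$ are positive.
\end{theorem}

Theorem \ref{th:CCH} is the case
\[
 \mu_n=-\lambda_ne^{ra_n},\qquad b_n=e^{(r+2s)a_n}.
\]
Indeed, the equation for $a_n$ reads $\dot a_n=1/\mu_n$, which gives
\eqref{flow}. The term $n=0$ of \eqref{oldmoments} is $\frac12\delta_{k0}$, so
\eqref{oldmoments} agrees with \eqref{moments}. Real $r,s,a_n$ give real nodes
and positive weights.

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{flow} and the chain rule, any polynomial $f$ in $z$ whose coefficients
are differentiable in $t$ satisfies
\begin{equation}\label{derivative}
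 \frac d{dt}\cL(f)=\cL(f_t+rf_z)+(r+2s)\cL(f/z).
\end{equation}
Put $Q_j=(\partial_t+r\partial_z)P_j$. This is a polynomial of degree at most
$N-j$. Since $P_j(0)=1$ for all $t$, Corollary \ref{cor:SU} gives
$Q_j(0)=rP_j'(0)=rS_j$.

\medskip
\noindent\emph{The positions.} Differentiate $\frac12e^{2x_j}=\cL(P_j^2)$ by
means of \eqref{derivative}:
\[
 e^{2x_j}\dot x_j=2\cL(Q_jP_j)+(r+2s)\cL(P_j^2/z).
\]
By \eqref{reproduce} and Corollary \ref{cor:SU}, this says that
\begin{equation}\label{xdot}
 \dot x_j=Q_j(0)+\Big(\frac r2+s\Big)U_j ,
\end{equation}
which is the first equation of \eqref{ODE}.

\medskip
\noindent\emph{The amplitudes.} Write $c_{ji}=\cL(zQ_jP_i)$. If $i<j$, then
$zQ_j$ has degree at most $N-i$ and vanishes at $0$, so $c_{ji}=0$ by
\eqref{reproduce}. For $i\ge j$, differentiate the second relation in
\eqref{gram}:
\[
 \delta_{ij}\frac d{dt}\frac{e^{2x_j}}{m_j}
 =c_{ji}+c_{ij}+2(r+s)\cL(P_iP_j)=c_{ji}+c_{ij}+(r+s)e^{2x_j}.
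\]
As $c_{ij}=0$ for $i>j$, we obtain
\[
 c_{ji}=-(r+s)e^{2x_j}\quad(i>j),\qquad
 c_{jj}=\frac{e^{2x_j}}{m_j}\Big(\dot x_j-\frac{\dot m_j}{2m_j}\Big)
        -\frac{r+s}2e^{2x_j}.
\]
Now take $q=Q_j$ in \eqref{expand} and set $z=0$:
\[
 Q_j(0)=\sum_{i\ge j}m_ie^{-2x_i}c_{ji}
 =\dot x_j-\frac{\dot m_j}{2m_j}-(r+s)R_j .
\]
Together with \eqref{xdot} this gives $\dot m_j/m_j=(r+2s)U_j-2(r+s)R_j$, the
second equation of \eqref{ODE}.

The remaining assertions follow from Section 2 and Corollary \ref{cor:order}.
\end{proof}

\section{Some special cases}
\subsection{Constant coefficients}
For $r=0$ the nodes are constant and $b_n=b_n(0)e^{2st/\mu_n}$. With $s=1$ and
$\mu_n=-\lambda_n$, we recover the Camassa-Holm multipeakons of \cite{BSS}. For
$r\ne0$,
\[
 \mu_n=\mu_n(0)+rt,\qquad b_n=b_n(0)\Big(1+\frac{rt}{\mu_n(0)}\Big)^{1+2s/r}.
\]
This includes the case $r+2s=0$, in which the constant $a_0$ of Theorem
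\ref{th:CCH} is undefined. The weights are then constant and the nodes are
simply translated.

\subsection{Variable coefficients}
For time-dependent $r$ and $s$, the construction of $N$-peakon solutions was
left open in \cite[Section 6]{CCH}, apart from the cases $r=0$ and $s=0$. It
only requires integrating \eqref{flow}.

\begin{corollary}
Let $r(t),s(t)$ be real and continuous, let $\mu_n(0)$ be real and nonzero, and
let $b_n(0)>0$. Put
\[
 \mu_n(t)=\mu_n(0)+\int_0^tr(\tau)\,d\tau,\qquad
 b_n(t)=b_n(0)\exp\int_0^t\frac{r(\tau)+2s(\tau)}{\mu_n(\tau)}\,d\tau .
\]
Then \eqref{peakon}, \eqref{formulas} and \eqref{moments} give an $N$-peakon
solution of \eqref{GNCH} on any interval containing $0$ on which no $\mu_n$
vanishes and \eqref{ND} holds.
\end{corollary}

The first two solutions are as follows.
\begin{enumerate}
\item \emph{1-peakon.} Here $P_1=1$, and \eqref{gram} gives $e^{2x_1}=2b_1$ and
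$m_1=2/\mu_1$.
\item \emph{2-peakon.} Here $P_1=1-A_1z/A_2$ and $P_2=1$, and \eqref{gram} gives
\begin{align*}
 e^{2x_1}&=\frac{2b_1b_2(\mu_1-\mu_2)^2}{b_1\mu_1^2+b_2\mu_2^2},&
 m_1&=\frac{2(b_1\mu_1^2+b_2\mu_2^2)}{\mu_1\mu_2(b_1\mu_1+b_2\mu_2)},\\
 e^{2x_2}&=2(b_1+b_2),&
 m_2&=\frac{2(b_1+b_2)}{b_1\mu_1+b_2\mu_2}.
\end{align*}
The choice $r=4$, $s=2$, $\mu_1=4t-1$, $\mu_2=4t+1$, $b_n=\mu_n^2$ is the
example in \cite[Section 5.3]{CCH}. Theorem \ref{th:main} applies to it on each
of the four intervals separated by $t=0,\pm\frac14$.
\end{enumerate}

\section{Conclusion and Discussions}
The multipeakon formulas for the GNCH equation follow from the relations
\eqref{gram}, the orthogonal expansion \eqref{expand} and the chain rule.
Determinants serve only to write down the $P_j$ and to match their norms with
\eqref{formulas}.

The proof in \cite{CCH} introduces a second family of determinants. It combines
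rank identities, four instances of the Jacobi identity, four telescoping sums,
two composite identities and three derivative formulas, and then verifies each
peakon equation by elimination. Here \eqref{expand} does the work of the
summation identities, and \eqref{derivative} that of the derivative formulas.
Leaving the mass $\frac12$ at the origin out of $\cL$ lets us work with
$x_j,m_j$ throughout, so the equations never have to be rewritten in $y_j,g_j$.

Even for $r=0$ the argument needs less than the inverse spectral method of
\cite{BSS,MS}, which requires the forward spectral problem, a continued fraction
for the Weyl function, and the evolution of the spectral data under a Lax pair.
That method does show in addition that every Camassa-Holm multipeakon with
nonzero amplitudes has the form \eqref{formulas}. Such a converse is not part of
Theorem \ref{th:CCH}, and we have not considered it.

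\end{document}
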